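\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Baut}{Baut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\def\ground{\mathbf k}
\def\Q{\mathbb Q}
\def\g{\mathfrak g}
\def\bV{\overline V}

\begin{document}

\title{Finiteness in the realization problem for classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rational homotopy of a $\pi$-finite space $X$ has rank bounded explicitly in terms of the classifying space $\Baut_1(X)$, except for one source of growth: a nondegenerate quadratic form in the middle degree, which can be removed without changing $\Baut_1(X)$. Consequently the $\pi$-finite realizations of any given space form a single algebraic family, up to adding such forms, and the $\pi$-finite case of Schlessinger's realization problem is decidable over the real and complex numbers.
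\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fibrations with fiber $X$ over simply-connected bases are classified by a space $\Baut_1(X)$, the universal cover of the classifying space of self-equivalences of $X$, cf.\ \cite{Sta}. Rationally, it can be computed from the derivations of the minimal model of $X$, \cite{Sul,Tan,Laz}. The inverse problem, raised by Schlessinger (see \cite[Section 39]{FHT}), asks which spaces $Y$ have the rational homotopy type of some $\Baut_1(X)$. Most of the work on it concerns the case when $X$ is \emph{$\pi$-finite}, i.e.\ its rational homotopy has finite total dimension. In this setting there are two questions, formulated for example in \cite{BLZ2}: does a given $Y$ have a realization $X$ and, if so, what are all of its realizations?

Answers have been obtained for particular $Y$. Yamaguchi \cite{Yam} determined the elliptic spaces $X$ whose classifying space has homotopy of rank one. Lupton and Smith \cite{LS1,LS2} realized some infinite families of spaces, and showed that $S^4$ and $\mathbb CP^n$, $n=2,3,4$, have no $\pi$-finite realizations. Recently Bai, Liu and Zha treated all even spheres, the spaces $K(\Q^s,n)$ and the products $K(\Q^s,n)\times K(\Q^t,n+1)$ in \cite{BLZ1}, and the products $K(\Q,n)\times K(\Q,n+2)$ in \cite{BLZ2}. The difficulty common to these cases is that $Y$ determines the top degree of the homotopy of $X$ but, on the face of it, says nothing about the number of generators below this degree. That number can really be unbounded: $K(\Q,4)\times K(\Q,6)$ has realizations of arbitrarily large rank, \cite[Theorem 1.1]{BLZ2}.

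The purpose of this paper is to remove this difficulty for every $Y$. Let $X$ be $c$-connected with top rational homotopy group in degree $N$, put $K=\lfloor (N-1)/c\rfloor$, and let $r$ be the total rank of the homotopy of $\Baut_1(X)$. Our main result, Theorem \ref{main}, gives an explicit number $F(r,K)$ with the following property. Either the homotopy of $X$ has rank at most $F(r,K)$, or $X$ is obtained from a space which satisfies this bound, and has the same classifying space, by adding a nondegenerate quadratic form to its last $k$-invariant. The second alternative can occur only if $N$ is odd and $\pi_N(X)$ has rank one.

This gives a uniform answer to both questions above. From the minimal model of $Y$ one can compute a constructible set whose rational points account for all $\pi$-finite realizations of $Y$, up to adding quadratic forms (Theorem \ref{family}). We also characterize the spaces $Y$ having realizations of unbounded rank; a finite complex never does. Over $\mathbb R$ and $\mathbb C$ the existence of a realization becomes decidable. Over $\Q$ we obtain less: the problem is reduced to the existence of a rational point on an explicit algebraic set, and we do not give an algorithm for that last step. We make no claims about fibers that are not $\pi$-finite.

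The main tool is the structure of a module over the minimal model of $X$ carried by the complex of derivations. This module is free on the homotopy groups of $X$, whereas its cohomology in negative degrees is the homotopy of $\Baut_1(X)$. Comparing the two descriptions relates the homotopy of $X$ near the top degree to the homology of its loop space near the bottom degree. The closest precedent is \cite[Section 4]{BLZ2}, where, for $Y=K(\Q,n)\times K(\Q,n+2)$, an auxiliary Sullivan algebra is mapped to the derivations and generators in complementary degrees are then counted. Our Proposition \ref{duality} can be regarded as a general form of that comparison. The removal of the quadratic form is modeled on the splitting lemma of singularity theory.

The paper is organized as follows. The remainder of the introduction fixes notation and recalls the model for $\Baut_1(X)$. Section 2 studies the module of derivations. In Section 3 we bound the homotopy groups outside the middle degree. Section 4 deals with the middle degree and contains the main theorem. In Section 5 it is applied to the realization problem, and Section 6 lists some questions that remain open.

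\subsection{Notation and conventions}
We work over a field $\ground$ of characteristic zero; for statements about spaces, $\ground=\Q$ and all spaces are simply-connected and rational. We abbreviate `differential graded' to `dg', and `dg Lie algebra' to `dgla'. Our reference for rational homotopy theory is \cite{FHT}.

By a \emph{finite model} we mean a minimal Sullivan algebra $A=(\Lambda V,d)$ with $V=V^{\geq2}$ nonzero and finite-dimensional. These are the minimal models of non-contractible $\pi$-finite spaces. The \emph{rank} of $A$ is $\dim V$, and its \emph{top degree} is the largest $N$ with $V^N\neq0$. Since $d$ is decomposable and $V^1=0$, the differential of a generator of degree $j$ involves only generators of degree less than $j$. We use this observation without further comment.

Given a homogeneous basis of $V$ and an element $v$ of it, $\partial_v$ is the derivation sending $v$ to $1$ and the other basis elements to $0$. More generally, any $\xi\in V^*$ is viewed as a derivation with scalar values on $V$.

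\subsection{The model for the classifying space}
Let $\Der_j(A)$ be the space of derivations of $A$ lowering degree by $j$. The commutator and the differential $\delta=[d,-]$ make $\Der(A)$ into a dgla. Let $\g(A)\subset\Der(A)$ consist of all derivations of degree $j\geq2$ and the cycles of degree $1$. We will use the following theorem, cf.\ \cite[p.~313]{Sul}, \cite[Chapter VII]{Tan} and \cite[Section 5]{Laz}.

\begin{theorem}\label{model}
If $A$ is the minimal model of a $\pi$-finite space $X$, then $\g(A)$ is a Lie model of $\Baut_1(X)$. In particular, $\pi_{j+1}\Baut_1(X)\cong H_j(\Der(A))$ for $j\geq1$.
\end{theorem}

If $A$ has top degree $N$, then $\Der_j(A)=0$ for $j>N$, and $\Der_N(A)=(V^N)^*$ consists of cycles. Thus
\begin{equation}\label{top}
H_N(\g(A))=(V^N)^*,\qquad H_j(\g(A))=0\quad\text{for } j>N,
\end{equation}
as noted in \cite[Proposition 2.2]{LS1}.

Throughout Sections 2--4, $A=(\Lambda V,d)$ is a finite model of top degree $N$, and $c\geq1$ is an integer such that $V^{\leq c}=0$. We put
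\[
t=\dim V,\qquad r=\dim H_*(\g(A)),\qquad n=N-1,\qquad K=\lfloor n/c\rfloor .
\]
Note that $r\geq1$ and $K\geq1$.

\section{The module of derivations}
In this section we express $V$ in terms of a dg $A$-module with $r$-dimensional cohomology, and deduce two inequalities.

Let $\bV^j=V^{j+1}$, so that $\bV$ is concentrated in degrees $c,\dots,n$. Recall the acyclic closure $A\otimes\Lambda\bV$ of $A$, cf.\ \cite[Sections 15, 16]{FHT}. It is a semifree resolution of the $A$-module $\ground$, and its differential takes $\Lambda\bV$ into $A^+\otimes\Lambda\bV$. For a dg $A$-module $M$ we write
\[
\Tor(M)=\Tor^A(M,\ground)=H(M\otimes\Lambda\bV),
\]
graded by total degree. For an integer $x$ set
\[
u(x)=\dim(\Lambda\bV)^{\leq x},\qquad \lambda(x)=\dim\bV^{\leq x},\qquad h(x)=\dim\bV^{\geq n-x}.
\]
These functions are nondecreasing, $u(0)=1$, and $u(x)=0$ for $x<0$.

\begin{lem}\label{tor}
Let $M$ be a dg $A$-module which is bounded below.
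\begin{enumerate}
\item If $H^i(M)=0$ for $i<s$, then $\Tor^i(M)=0$ for $i<s$. If, in addition, $H(M)$ is finite-dimensional, then $\dim\Tor^{\leq s+x}(M)\leq u(x)\dim H(M)$ for all $x$.
\item If $A^+$ acts trivially on $M$, then $\Tor(M)\cong H(M)\otimes\Lambda\bV$.
\end{enumerate}
\end{lem}
\begin{proof}
The differential of $M\otimes\Lambda\bV$ is the sum of $d_M\otimes1$ and of terms which involve the action of $A^+$ and strictly lower the degree in $\Lambda\bV$. This proves (2). The filtration by degree in $\Lambda\bV$ is finite in each total degree, and its spectral sequence starts from $H(M)\otimes\Lambda\bV$. This proves (1).
\end{proof}

Let $T$ be the complex $\Der(A)$ with the cohomological grading $T^{-j}=\Der_j(A)$. It is a dg $A$-module under $(a\theta)(b)=a\theta(b)$, and it is concentrated in degrees $\geq-N$. For each integer $s$ choose a complement $C^{s-1}$ to the cycles in $T^{s-1}$, and put
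\[
T_s=C^{s-1}\oplus T^{\geq s}.
\]
These subspaces form a decreasing sequence of dg submodules of $T$. The inclusion of $T_s$ identifies $H(T_s)$ with $H^{\geq s}(T)$. Therefore the quotient
\[
P=T/T_0
\]
has cohomology $H^{<0}(T)=H_*(\g(A))$, of dimension $r$.

\begin{prop}\label{duality}
For every $j\geq2$ there is an isomorphism $(V^j)^*\cong\Tor^{-j}(P)$.
\end{prop}
\begin{proof}
As a graded module, $T=A\otimes V^*$. For a generator $v$, the derivation $\delta(\partial_v)$ is a combination, with coefficients in $A^+$, of the $\partial_w$ with $|w|>|v|$. Hence $T$ is semifree and $\Tor^{-j}(T)=(V^j)^*$. By Lemma \ref{tor}(1), $\Tor(T_0)$ vanishes in negative degrees. The exact sequence
\[
\Tor^{-j}(T_0)\to\Tor^{-j}(T)\to\Tor^{-j}(P)\to\Tor^{-j+1}(T_0)
\]
finishes the proof.
\end{proof}

\begin{cor}\label{ineq}
For $0\leq x\leq n-1$ we have
\begin{align}
h(x)&\leq r\,u(x),\label{upper}\\
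u(x)&\leq h(x)+r\,u(x-c).\label{lower}
\end{align}
\end{cor}
\begin{proof}
Since $-N+x\leq-2$, Proposition \ref{duality} gives $h(x)=\dim\Tor^{\leq-N+x}(P)$. Thus (\ref{upper}) follows from Lemma \ref{tor}(1).

To prove (\ref{lower}), let $s=-N+c+1$; note that $s\leq0$. Consider the exact sequence of dg modules
\[
0\to P'\to P\to P''\to0,\qquad P'=T_s/T_0,\quad P''=T/T_s.
\]
The module $P''$ is concentrated in degrees $-N,\dots,-N+c$. As $A^+$ starts in degree at least $c+1$, it acts trivially on $P''$. Moreover $H^{-N}(P'')\neq0$ by (\ref{top}). Lemma \ref{tor}(2) therefore gives
\[
\dim\Tor^{\leq-N+x}(P'')\geq u(x).
\]
The cohomology of $P'$ has dimension at most $r$ and lies in degrees $\geq s$. Since $-N+x+1=s+(x-c)$, Lemma \ref{tor}(1) gives
\[
\dim\Tor^{\leq-N+x+1}(P')\leq r\,u(x-c).
\]
Now sum the inequalities $\dim\Tor^i(P'')\leq\dim\Tor^i(P)+\dim\Tor^{i+1}(P')$ over $i\leq-N+x$.
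\end{proof}

\section{Bounds outside the middle degree}
Inequality (\ref{lower}) says that $\Lambda\bV$ is not much larger than $\bV$ in degrees below $n$, so that few pairs of generators can have total degree less than $n$. Inequality (\ref{upper}) says that there cannot be many generators of high degree unless there are many of complementary degree. We now show that these two constraints force almost all generators into one degree. Put
\begin{equation}\label{B}
B=4K(r+1)^K.
\end{equation}

\begin{lem}\label{products}
If $x,y\geq0$ and $x+y\leq n-1$, then $u(x)\big(\lambda(y)-K\big)\leq Bt/4$.
\end{lem}
\begin{proof}
We have $h\leq t$ and $n-1-(K+1)c<0$. Iterating (\ref{lower}) therefore gives
\[
u(n-1)\leq(1+r+\dots+r^K)\,t\leq(r+1)^Kt.
\]
Fix a homogeneous basis of $\bV$. A monomial of degree at most $n$ has at most $K$ factors. Consider the pairs consisting of a nonzero monomial of degree $\leq x$ and a basis element of degree $\leq y$ which does not occur in it. There are at least $u(x)(\lambda(y)-K)$ such pairs. The product of a pair is, up to sign, a nonzero monomial of degree $\leq n-1$, and each monomial arises from at most $K$ pairs. Hence $u(x)(\lambda(y)-K)\leq K\,u(n-1)\leq Bt/4$.
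\end{proof}

\begin{theorem}\label{concentration}
Suppose that $t>4rB^2$. Then $N=2\mu-1$ for an integer $\mu\geq2$, and
\[
\dim V^{<\mu}\leq B,\qquad \dim V^{>\mu}\leq rB.
\]
\end{theorem}
\begin{proof}
Let $m$ be the least integer with $\lambda(m)\geq t/2$. Then $1\leq m\leq n$ and $\dim\bV^{\geq m}>t/2$. By (\ref{upper}) we have $\dim\bV^n=h(0)\leq r<t/2$, so that $m\leq n-1$. Put $y=n-1-m$; thus $0\leq y\leq n-2$.

Since $t\geq4K$, we have $\lambda(m)-K\geq t/4$. Lemma \ref{products}, applied to the pair $(y,m)$, gives
\begin{equation}\label{uy}
u(y)\leq B.
\end{equation}
It follows from this and (\ref{upper}) that
\begin{equation}\label{ends}
\dim\bV^{\leq y}\leq B,\qquad \dim\bV^{>m}=h(y)\leq rB.
\end{equation}
In particular $\lambda(y)<t/2$, whence $m\geq y+1$. We claim that equality holds.

Applying (\ref{upper}) at $y+1$ we obtain
\[
t/2<\dim\bV^{\geq m}=h(y+1)\leq r\,u(y+1).
\]
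A monomial of degree $\leq y+1$ is either a generator or a product of two monomials of degree $\leq y$. So (\ref{uy}) implies $u(y+1)\leq\lambda(y+1)+B^2$. Since $B^2<t/(4r)$, we conclude that
\[
u(y+1)>\frac t{2r},\qquad \lambda(y+1)>\frac t{4r}.
\]
Also $t/(4r)>B^2\geq2K$, so that $\lambda(y+1)-K>t/(8r)$.

Suppose that $m>y+1$. Then $2(y+1)\leq m+y=n-1$, and Lemma \ref{products} applies to the pair $(y+1,y+1)$. It gives
\[
\frac t{2r}\cdot\frac t{8r}<\frac{Bt}4,
\]
that is, $t<4r^2B$. As $r\leq B$, this contradicts the hypothesis.

Thus $m=y+1$ and $n=2m$. Put $\mu=m+1$. Then $N=2\mu-1$, and (\ref{ends}) is the desired statement.
\end{proof}

\section{Quadratic summands}
The number of generators in the middle degree cannot be bounded, because of the following construction.

\begin{defi}\label{stab}\
\begin{enumerate}
\item A finite model $A'=(\Lambda V',d')$ is called \emph{stabilizable} if its top degree is $2\mu-1$ for some $\mu\geq2$ and $(V')^{>\mu}$ is one-dimensional. Let $z$ be a generator of top degree.
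\item Let $W$ be a finite-dimensional vector space placed in degree $\mu$, and let $Q\in\Lambda^2W$ be \emph{nondegenerate}, i.e.\ such that the map $W^*\to W$, $\xi\mapsto\xi(Q)$, is bijective. The \emph{stabilization} of a stabilizable model $A'$ by $Q$ is the finite model $\big(\Lambda(V'\oplus W),d\big)$ with
\[
dW=0,\qquad dz=d'z+Q,\qquad dv=d'v\quad\text{for } v\in(V')^{\leq\mu}.
\]
\end{enumerate}
\end{defi}

Thus $Q$ is a quadratic form if $\mu$ is even, and a symplectic form if $\mu$ is odd.

\begin{example}
The minimal model of $S^{2k}$ is a stabilization of that of $K(\Q,4k-1)$. The infinite family of realizations of $K(\Q,4)\times K(\Q,6)$ in \cite[Theorem 1.1]{BLZ2}, with $dz=x^3+\sum u_iv_i$, consists of the stabilizations of the minimal model of $\mathbb CP^2$.
\end{example}

\begin{prop}\label{same}
If $A$ is a stabilization of $A'$, then there is a quasi-isomorphism of dglas $\g(A')\to\g(A)$.
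\end{prop}
\begin{proof}
Extend derivations of $A'$ by zero on $W$. This preserves brackets. It also commutes with the differentials on derivations $\theta$ of positive degree, because $\theta(Q)=0$ and the values of $\theta$ on generators do not involve $z$. We obtain a map of dglas $\g(A')\to\g(A)$.

Let $\Gamma=\Lambda (V')^{<\mu}$, a dg subalgebra of $A$. Let $J\subset\Der(A)$ be spanned by the derivations $b\xi$ and $bw\partial_z$, where $b\in\Gamma$, $\xi\in W^*$ and $w\in W$. Since $W$ occurs in the differential only through $Q$, we have
\[
\delta(b\xi)=(db)\xi\pm b\,\xi(Q)\partial_z,\qquad \delta(bw\partial_z)=(db)w\partial_z.
\]
So $J$ is a subcomplex. It is the cone of an isomorphism $\Gamma\otimes W^*\to\Gamma\otimes W$, and hence acyclic.

A derivation of positive degree sends generators of degree $\leq\mu$ into $\Gamma$. It sends $z$ to an element of degree at most $2\mu-2$, which lies in $A'\oplus(\Gamma\otimes W)$. Therefore $\Der_j(A)=\Der_j(A')\oplus J_j$ for $j\geq1$. The sum of $\Der_0(A')$ and $J_0$ is also direct. It follows that $H_j(\Der(A))=H_j(\Der(A'))\oplus H_j(J)=H_j(\Der(A'))$ for all $j\geq1$.
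\end{proof}

We now prove that stabilization is the only way of increasing the rank indefinitely. With $B$ as in (\ref{B}), put
\[
D=(r+1)(B+1)^{K+1},\qquad F(r,K)=9D.
\]

\begin{theorem}\label{main}
Let $A=(\Lambda V,d)$ be a finite model of top degree $N$ with $V^{\leq c}=0$, $c\geq 1$. Let $r=\dim H_*(\g(A))$ and $K=\lfloor(N-1)/c\rfloor$. If $\dim V>F(r,K)$, then $A$ is a stabilization of a finite model $A'$ of rank at most $F(r,K)$. Moreover, $\g(A')$ is quasi-isomorphic to $\g(A)$.
\end{theorem}
\begin{proof}
The last statement is Proposition \ref{same}. Since $D>rB^2$, Theorem \ref{concentration} applies. Thus $N=2\mu-1$, and there are at most $(r+1)B\leq D$ generators outside degree $\mu$. Hence $\ell:=\dim V^\mu>8D$.

Let $\Gamma=\Lambda V^{<\mu}$. We have $N+1<(K+1)(c+1)$, so a monomial in $\Gamma$ of degree at most $N+1$ has at most $K$ factors. Therefore $\dim\Gamma^{\leq N+1}\leq(B+1)^K$, and so
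\begin{equation}\label{small}
\dim\Gamma^{\leq N+1}\leq D,\qquad \dim V^{>\mu}\cdot\dim\Gamma^{\leq N+1}\leq D.
\end{equation}
Note also that $r\leq D$. Let $Z\subset V^\mu$ be the kernel of $d$. As $d(V^\mu)\subset\Gamma^{\mu+1}$, it has codimension at most $D$. The rest of the proof has four steps.

\smallskip
\emph{Step 1: $V^N$ is one-dimensional.}
A derivation of degree $\mu$ is determined by a linear form on $V^\mu$ and a map $V^{>\mu}\to\Gamma^{<\mu}$. So
\begin{equation}\label{dermu}
\Der_\mu(A)=(V^\mu)^*\oplus\Theta,\qquad\dim\Theta\leq D.
\end{equation}
On the other hand, the derivations $w\xi$ with $w\in Z$ and $\xi\in(V^N)^*$ are cycles of degree $\mu-1\geq1$. Since $\dim H_{\mu-1}(\Der(A))\leq r$, we obtain
\[
(\ell-D)\dim V^N\leq\ell+D+r\leq\ell+2D.
\]
As $\ell>4D$, this forces $\dim V^N=1$. Let $z$ span $V^N$.

\smallskip
\emph{Step 2: the quadratic part of $dz$ is almost nondegenerate.}
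Let $Q_0\in\Lambda^2V^\mu$ be the component of $dz$ which is quadratic in the generators of degree $\mu$. Define
\[
q:(V^\mu)^*\to V^\mu,\qquad q(\xi)=\xi(Q_0).
\]
Consider the map $\Der_{\mu-1}(A)\to V^\mu$ sending $\theta$ to the linear part of $\theta(z)$. It takes $\delta\xi$ to $\pm q(\xi)$ for $\xi\in(V^\mu)^*$. By (\ref{dermu}), the image of the boundaries under this map has dimension at most $\rank q+D$. The map is injective on the space of cycles $Z\partial_z$, in which the boundaries have codimension at most $r$. Hence $\ell-D\leq\rank q+D+r$, that is,
\begin{equation}\label{corank}
\dim\ker q\leq3D.
\end{equation}

\smallskip
\emph{Step 3: splitting off a quadratic form.}
Fix a basis of $V^{>\mu}$ containing $z$, and a monomial basis of $\Gamma$. If $v$ is a basis element of $V^{>\mu}$, then $dv$ has degree at most $2\mu$. So the terms of $dv$ which contain a generator of degree $\mu$ add up to
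\[
\sum_b w_{v,b}\,b\quad\text{if } v\neq z,\qquad Q_0+\sum_b w_{z,b}\,b\quad\text{if } v=z.
\]
Here $w_{v,b}\in V^\mu$, and $b$ runs over the basis of $\Gamma^{\leq\mu}$. The span $U_0$ of all the $w_{v,b}$ has dimension at most $D$, by (\ref{small}).

Equip $E=(V^\mu)^*$ with the bilinear form $\langle\xi,\xi'\rangle=\xi'(q(\xi))$, which is symmetric or alternating. The subspace
\[
E_1=\{\xi\in E:\ \xi(U_0)=0,\ q(\xi)\in Z\}
\]
has codimension at most $2D$. By (\ref{corank}) its orthogonal has dimension at most $5D$, and so does the radical of the form restricted to $E_1$. Let $E_2$ be a complement to this radical in $E_1$. The form is nondegenerate on $E_2$, and $E_2$ has codimension at most $7D$ in $E$.

The orthogonal decomposition $E=E_2\oplus E_2^\perp$ is dual to a decomposition
\[
V^\mu=W\oplus U,
\]
where $W=q(E_2)$ and $U$ is the annihilator of $E_2$. We have $W\subset Z$, $U_0\subset U$ and $\dim U\leq7D$. Furthermore $Q_0=Q+Q_U$ with $Q\in\Lambda^2W$ nondegenerate and $Q_U\in\Lambda^2U$.

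Put $V'=V^{<\mu}\oplus U\oplus V^{>\mu}$, so that $\dim V'\leq8D$. We have shown that
\begin{equation}\label{split}
dW=0,\qquad dz-Q\in\Lambda V',\qquad dv\in\Lambda V'\quad\text{for } v\in (V')^{<N}.
\end{equation}
Note that $\dim W\geq\ell-7D>r$.

\smallskip
\emph{Step 4: $V^j=0$ for $\mu<j<N$.}
Suppose otherwise, and let $p$ be a basis element of the largest degree in this range. It does not occur in the differential of any basis element except, possibly, $z$. The element $a=\partial_p(dz)$ has degree $2\mu-|p|<\mu$, so it lies in $\Gamma$. We have $\delta(\partial_p)=\pm a\partial_z$, and $\delta^2=0$ shows that $da=0$.

For $w\in W$ let $\xi_w\in W^*$ be the element with $\xi_w(Q)=w$, extended by zero on $V'$. By (\ref{split}),
\[
\delta(w\partial_p)=\pm aw\,\partial_z,\qquad \delta(a\xi_w)=\pm aw\,\partial_z,
\]
with signs independent of $w$. So, for a suitable choice of sign, the derivations
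\[
\theta_w=w\partial_p\pm a\xi_w,\qquad w\in W,
\]
form a space of cycles of degree $|p|-\mu\geq1$, and $\theta_w(p)=w$.

We claim that $\theta_w$ is not a boundary if $w\neq0$. For any derivation $\theta$ we have $(\delta\theta)(p)=d\theta(p)\pm\theta(dp)$. The first term has no linear part. Since $dp$ is a decomposable element of $\Lambda V'$, the linear part of the second term lies in $V'$. Thus $(\delta\theta)(p)$ cannot be a nonzero element of $W$, which proves the claim. It follows that $r\geq\dim W$, a contradiction.

\smallskip
By Steps 1 and 4, $V^{>\mu}$ is spanned by $z$. Let $A'$ be the quotient of $A$ by the dg ideal generated by $W$. It is a stabilizable finite model with generators $V'$, and (\ref{split}) says that $A$ is its stabilization by $Q$.
\end{proof}

\begin{rem}
The bound depends on the degrees of the generators only through the ratio $K$. For fixed $r$ and $K$ it therefore holds simultaneously in all dimensions. If $N$ is even, Theorem \ref{concentration} alone gives the better estimate
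\[
\dim\pi_*(X)\leq64K^2\,r\,(r+1)^{2K},\qquad r=\dim\pi_*\Baut_1(X).
\]
\end{rem}

\section{The realization problem}
Let $Y$ be a non-contractible $\pi$-finite space with minimal model $M_Y=(\Lambda V_Y,d)$. By (\ref{top}), these are the only spaces that can be the classifying space of a non-contractible $\pi$-finite space. Write $r=\dim V_Y$ and let $N+1$ be the top degree of $M_Y$. We assume that $N\geq2$, since otherwise (\ref{top}) shows that there is no realization.

\begin{defi}
A \emph{realization of $Y$ over $\ground$} is a finite model $A$ over $\ground$ which admits a quasi-isomorphism $M_Y\otimes\ground\to C^*(\g(A))$. Here $C^*$ denotes the Chevalley--Eilenberg cochain algebra.
\end{defi}

By Theorem \ref{model}, the realizations over $\Q$ are precisely the minimal models of the $\pi$-finite spaces $X$ with $\Baut_1(X)\simeq Y$. By (\ref{top}), every realization has top degree $N$. So Theorem \ref{main} applies to it with $c=1$, and the resulting bound $F(r,N-1)$ depends on $Y$ alone.

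\begin{cor}\label{unbounded}
The following conditions are equivalent.
\begin{enumerate}
\item $Y$ has a realization over $\ground$ of rank greater than $F(r,N-1)$.
\item $Y$ has a stabilizable realization over $\ground$.
\item $Y$ has realizations over $\ground$ of arbitrarily large rank.
\end{enumerate}
They fail if the top homotopy group of $Y$ lies in odd degree or has rank greater than one. In particular, they fail if $Y$ has finite-dimensional cohomology.
\end{cor}
\begin{proof}
Theorem \ref{main} shows that (1) implies (2). Nondegenerate forms exist in every even dimension, so (2) implies (3) by Proposition \ref{same}. Clearly (3) implies (1). If (2) holds, then $N$ is odd and $\pi_{N+1}(Y)$ has rank one by (\ref{top}). Finally, the top homotopy group of an elliptic space lies in odd degree, \cite[Section 32]{FHT}.
\end{proof}

\begin{theorem}\label{family}
There is an algorithm which, given $M_Y$, produces a constructible subset $R(Y)$ of an affine space over $\Q$ with the following properties, for every field $\ground$ of characteristic zero.
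\begin{enumerate}
\item Each $\ground$-point of $R(Y)$ determines a realization of $Y$ over $\ground$.
\item Each realization of $Y$ over $\ground$ is isomorphic to one determined by a $\ground$-point of $R(Y)$, or to a stabilization of such a realization.
\end{enumerate}
In particular, $Y$ has a realization over $\ground$ if and only if $R(Y)(\ground)\neq\emptyset$.
\end{theorem}
\begin{proof}
Up to isomorphism there are finitely many graded spaces $V$ concentrated in degrees $2,\dots,N$ with $V^N\neq0$ and $\dim V\leq F(r,N-1)$. Fix one of them, with a basis. The space of derivations of $\Lambda V$ of positive degree is finite-dimensional. Fix also an integer $e$ with $0\leq e\leq\dim\Der_1(\Lambda V)$. Consider the following data.
\begin{itemize}
\item A decomposable derivation $d$ of $\Lambda V$, raising degree by one, with $d^2=0$.
\item A basis $\theta_1,\dots,\theta_e$ of the kernel of $\delta=[d,-]$ on $\Der_1(\Lambda V)$, together with the matrix, in this basis, of $\delta$ on $\Der_2(\Lambda V)$.
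\item A map of dg algebras $\varphi:M_Y\otimes\ground\to C^*(\g(\Lambda V,d))$ whose linear part induces an isomorphism on cohomology.
\end{itemize}
The first two items are given by finitely many coefficients. The structure constants of $\g(\Lambda V,d)$, and hence of its cochain algebra, are polynomials in these coefficients. The map $\varphi$ is given by finitely many further coefficients, since $V_Y$ is finite-dimensional and the cochain algebra has finite type.

Every condition imposed on the data is either a polynomial equation with rational coefficients or a Boolean combination of conditions on ranks of matrices with polynomial entries. So the data are the $\ground$-points of a constructible set over $\Q$ which can be written down explicitly. Let $R(Y)$ be the disjoint union of these sets over all $V$ and $e$.

A map of simply-connected Sullivan algebras is a quasi-isomorphism if and only if its linear part is one, \cite[Proposition 14.13]{FHT}. Therefore the models $(\Lambda V,d)$ arising from $R(Y)(\ground)$ are, up to isomorphism, exactly the realizations of rank at most $F(r,N-1)$. This proves (1), and (2) follows from Theorem \ref{main}.
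\end{proof}

\begin{cor}
There is an algorithm which decides, given $M_Y$, whether $Y$ has a realization over $\mathbb R$, and likewise over $\mathbb C$.
\end{cor}
\begin{proof}
By Tarski's theorem \cite{Tar}, it is decidable whether a constructible set defined over $\Q$ has a real point, or a complex point.
\end{proof}

\begin{rem}
A realization over $\Q$ gives one over $\mathbb R$. So a negative answer over $\mathbb R$ proves that $Y$ is not $\Baut_1(X)$ for any $\pi$-finite space $X$. The algorithm is not a practical one, and it does not replace the explicit classifications in \cite{Yam,BLZ1,BLZ2}.
\end{rem}

\section{Future directions}
\subsection{Uniform bounds}
It is natural to ask whether Theorem \ref{main} holds with a bound depending on $r$ only. Our argument does not show this. The ratio $K$ enters when (\ref{lower}) is iterated, and that inequality is weak when $X$ has generators of degree much smaller than $N$. Proposition \ref{duality} holds without any such loss, and a finer study of $\Tor(P)$ might remove the dependence on $K$. We have also not tried to find the true order of growth in $r$ for fixed $K$.

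\subsection{Rational points}
Theorem \ref{family} leaves open whether the $\pi$-finite realization problem is decidable over $\Q$. This depends on which sets can occur as $R(Y)$. A first question is whether a space can have a realization over $\mathbb R$ but none over $\Q$.

\end{document}
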